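\documentclass{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\T}{\cat{T}}
\newcommand{\U}{\cat{U}}
\newcommand{\V}{\cat{V}}
\newcommand{\I}{\cat{I}}
\newcommand{\CC}{\cat{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xlto}[1]{\stackrel{#1}\lto}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Descent for Well-generated Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an uncountable regular cardinal. For a countable family of exact functors satisfying a triangulated form of Beck's condition, we give a necessary and sufficient condition for $\alpha$-compact generation to descend, and prove that $\alpha$-compactness is then local. The functors need not be localisations, and no enhancement is used. This extends Murfet's theorem on cocoverings, whose hypotheses are reduced to a condition on pairs which is also necessary. Examples show that none of our hypotheses of countability, uncountability or effectivity can be omitted.
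\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be a triangulated category with coproducts and $\alpha$ a regular cardinal. Neeman \cite{NeemanBook} defines a subcategory $\T^\alpha$ of \emph{$\alpha$-compact} objects, which for $\alpha = \aleph_0$ consists of the usual compact objects. When $\T$ is the derived category of a scheme, one studies $\T^\alpha$ by restricting to the members of a finite affine cover. Rouquier \cite[\S 5]{Rouquier} axiomatised such covers under the name of \emph{cocoverings}, and showed that compact generation and compactness can be checked on them. Murfet \cite[Theorem 1]{Murfet} did the same for every $\alpha$. Both proofs use Mayer--Vietoris triangles and induction on the size of the cover. They therefore require the restriction functors to be Bousfield localisations, finite in number, which commute with each other. In this article we remove all three requirements when $\alpha$ is uncountable.

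We first fix some terminology. Write $\langle S \rangle$ for the localising subcategory generated by a class $S$. The category $\T$ is \emph{$\alpha$-compactly generated} if $\T^\alpha$ is essentially small and $\T = \langle \T^\alpha \rangle$, and \emph{well-generated} if this holds for some $\alpha$. The subcategories $\langle S \rangle$ with $S \subseteq \T^\alpha$ are then said to be \emph{$\alpha$-compactly generated in $\T$}. We call an exact functor $\Phi: \V \lto \U$ between $\alpha$-compactly generated categories \emph{$\alpha$-accessible} if every morphism $c \lto \Phi v$ with $c \in \U^\alpha$ factors through $\Phi(g)$ for some $g: e \lto v$ with $e \in \V^\alpha$. Exact functors preserving coproducts have this property (Lemma \ref{lemma:accessible}), but so do many others.

A tower $\cdots \lto u^2 \lto u^1 \lto u^0$ in an additive category $\U$ is \emph{essentially constant} if the functor $\colim_k \U(u^k,-)$ is representable. A compatible family of morphisms $c \lto u^k$ inducing an isomorphism $\colim_k \U(u^k,-) \cong \U(c,-)$ is said to \emph{exhibit $c$ as the value} of the tower. We say that a family of exact functors $F_i: \T \lto \U_i$ is \emph{effective} if:
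\begin{itemize}
\item[(E1)] an object $X$ with $F_i X = 0$ for all $i$ is zero;
\item[(E2)] whenever $(Y^k)$ is a tower in $\T$ such that each tower $(F_i Y^k)$ is essentially constant, there is a compatible family $X \lto Y^k$ whose image under each $F_i$ exhibits $F_i X$ as the value of $(F_i Y^k)$.
\end{itemize}
This is a version of the hypothesis of Beck's comonadicity theorem which makes sense for triangulated categories. The quotient functors of a cocovering are effective. More generally, so is any finite family with right adjoints whose images generate $\T$ as a thick subcategory (Proposition \ref{prop:finite}).

\begin{theorem}\label{theorem:main} Let $\T$ be a triangulated category with coproducts and $\alpha$ an uncountable regular cardinal. Let $\{ F_i: \T \lto \U_i \}_{i \in \Lambda}$ be a countable effective family of exact functors with right adjoints $G_i$, where each $\U_i$ is $\alpha$-compactly generated. The following are equivalent:
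\begin{itemize}
\item[(a)] $\T$ is $\alpha$-compactly generated and every $F_i$ preserves $\alpha$-compactness.
\item[(b)] $F_i G_j: \U_j \lto \U_i$ is $\alpha$-accessible for all $i, j \in \Lambda$.
\end{itemize}
When these conditions hold, an object $X \in \T$ is $\alpha$-compact if and only if every $F_i X$ is $\alpha$-compact. If moreover $\V_i$ is a localising subcategory $\alpha$-compactly generated in $\U_i$ for each $i$, then
\[
\{ X \in \T \mid F_i X \in \V_i \text{ for all } i \in \Lambda \}
\]
is $\alpha$-compactly generated in $\T$.
\end{theorem}

Let us see what this says about cocoverings. A localising subcategory is \emph{Bousfield} when its inclusion has a right adjoint. Two such subcategories \emph{intersect properly} when all morphisms between them, in either direction, factor through their intersection. A \emph{cocovering} is a finite family of Bousfield subcategories, intersecting properly in pairs, with intersection zero.

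\begin{theorem}\label{theorem:cocovering} Let $\T$ and $\alpha$ be as above, and let $\{ \I_i \}_{i \in \Lambda}$ be a cocovering of $\T$ or, more generally, a countable family of pairwise properly intersecting Bousfield subcategories whose quotient functors are effective. Suppose that each $\T/\I_i$ is $\alpha$-compactly generated. The following are equivalent:
\begin{itemize}
\item[(1)] $\T$ is $\alpha$-compactly generated, and its $\alpha$-compact objects are exactly those which become $\alpha$-compact in every $\T/\I_i$.
\item[(2)] For $i \neq j$ the essential image of $\I_j$ is $\alpha$-compactly generated in $\T/\I_i$.
\item[(3)] For every $i$ and nonempty $J \subseteq \Lambda \setminus \{i\}$ the essential image of $\bigcap_{j \in J} \I_j$ is $\alpha$-compactly generated in $\T/\I_i$.
\end{itemize}
When these hold, a Bousfield subcategory $\cat{S}$ intersecting each $\I_i$ properly is $\alpha$-compactly generated in $\T$ if and only if its essential image is $\alpha$-compactly generated in each $\T/\I_i$.
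\end{theorem}

For uncountable $\alpha$, Murfet's theorem is the implication $(3) \Rightarrow (1)$ for finite $\Lambda$, together with the ``if'' part of the last statement under an additional hypothesis on all the intersections $\cat{S} \cap \bigcap_{j \in J} \I_j$. The finite case of Theorem \ref{theorem:cocovering} can also be reached by combining his theorem with Krause's theorem on kernels \cite[Theorem 7.4.1]{Krause10}. The real gain is Theorem \ref{theorem:main}, which also applies to localisations that do not commute (Corollary \ref{corollary:ordered}), to infinite covers (Section \ref{section:schemes}), and to functors that are not localisations at all.

Theorem \ref{theorem:main} is sharp in several directions. It is false for $\alpha = \aleph_0$, where we add nothing to Rouquier's result. It is false for families of cardinality $\aleph_1$, however large $\alpha$ may be, and it is false for countable families if (E2) is omitted. Finally, (b) is not automatic: an effective pair of localisations onto compactly generated categories may have a source which is not well-generated. The examples are in Appendix \ref{section:counterexamples}.

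Apart from \cite{Murfet}, the closest results we know of concern presentable categories and $\infty$-categories. For uncountable $\alpha$, an $\alpha$-small limit of $\alpha$-compactly generated $\infty$-categories, along functors preserving colimits and $\alpha$-compact objects, is $\alpha$-compactly generated, and $\alpha$-compactness is detected by the projections; see Stefanich \cite[Lemma 5.5.5]{Stefanich} and Mann \cite[\S A.2]{Mann}. There is a similar statement for coalgebras over an $\alpha$-accessible comonad. For ordinary categories it goes back to Ulmer \cite{Ulmer} (see \cite[Appendix A]{Henry} and \cite{Positselski}), and for $\infty$-categories see Ramzi \cite[\S 3.2]{Ramzi}. These results start from a description of the category as a limit, or as a category of coalgebras, and work with filtered colimits in it. Neither is available in a triangulated category. Theorem \ref{theorem:main} is a counterpart of the comonad theorem in which neither the categories nor the functors are assumed to have enhancements; in the enhanced situation effectivity comes for free (Remark \ref{remark:enhanced}).

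The proof has two parts. In Section \ref{section:recognition} we show that the objects which are locally $\alpha$-compact are $\alpha$-compact, provided that there are enough of them and not too many. In Section \ref{section:proof} we check both provisos. The main work is to produce such objects, which we do by refining a tower of Adams type countably often, until it becomes locally essentially constant. The class of candidate generators is the one used by Murfet. The device of closing off along a countable chain is borrowed from \cite{Ulmer, Positselski} and from the proof of Krause's theorem on kernels, and the use of essentially constant towers in descent is modelled on Mathew \cite[\S 3]{Mathew}.

All categories have small Hom sets. We write $\cat{S}^\perp$ for the class of objects receiving no nonzero morphism from any suspension of an object of $\cat{S}$. A triangulated subcategory is \emph{$\alpha$-localising} if it is closed under coproducts of fewer than $\alpha$ objects. The letter $t$ denotes any composite of transition morphisms in a tower. Elementary facts about towers and homotopy colimits are collected in Appendix \ref{section:towers}.

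\section{Recognising the $\alpha$-compact objects}\label{section:recognition}

A class $\cat{E}$ of objects has the \emph{$\alpha$-factorisation property} if every morphism $c \lto \bigoplus_{s \in S} u_s$ with $c \in \cat{E}$ factors as
\[
c \lto \bigoplus_{s \in J} c_s \lto \bigoplus_{s \in S} u_s,
\]
where $J \subseteq S$ has cardinality $< \alpha$ and the second arrow is induced by morphisms $c_s \lto u_s$ with $c_s \in \cat{E}$. Here is all that we need from the general theory.

\begin{theorem}[Neeman, Krause]\label{theorem:background} Let $\U$ be a triangulated category with coproducts and $\alpha$ a regular cardinal.
\begin{itemize}
\item[(i)] Suppose $\alpha > \aleph_0$. If $\cat{E} \subseteq \U$ is an essentially small $\alpha$-localising subcategory with the $\alpha$-factorisation property and $\cat{E}^\perp = 0$, then $\U$ is $\alpha$-compactly generated and $\U^\alpha = \cat{E}$.
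\end{itemize}
Assume now that $\U$ is $\alpha$-compactly generated.
\begin{itemize}
\item[(ii)] $\U^\alpha$ is a thick $\alpha$-localising subcategory with the $\alpha$-factorisation property.
\item[(iii)] Let $\V$ be $\alpha$-compactly generated in $\U$. Then $\V$ is Bousfield, $\U/\V$ is $\alpha$-compactly generated, and $\U \lto \U/\V$ preserves $\alpha$-compactness. Any morphism from an object of $\U^\alpha$ to an object of $\V$ factors through $\V \cap \U^\alpha$.
\item[(iv)] For regular $\beta \ge \alpha$ the category $\U$ is $\beta$-compactly generated, and $\U^\beta$ is the smallest $\beta$-localising subcategory containing $\U^\alpha$. Every object lies in some $\U^\beta$.
\end{itemize}
\end{theorem}
\begin{proof}
See \cite[\S 3.3, \S 4.2, 4.3.3, 4.4.5, 4.4.9, 8.4.2, 9.1.19]{NeemanBook}. For the formulation of (i) and (ii) see \cite{Krause01}, where the factorisation property appears as conditions (G3) and (G4).
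\end{proof}

The next lemma is valid for every regular $\alpha$. For the inclusion of a subcategory it is essentially \cite[Theorem 4.3.3]{NeemanBook}.

\begin{lemma}\label{lemma:accessible} An exact functor $\Phi: \V \lto \U$ between $\alpha$-compactly generated categories which preserves coproducts is $\alpha$-accessible.
\end{lemma}
\begin{proof}
Call a morphism of $\V$ a \emph{modification} if its cone is $\alpha$-compact. By the octahedral axiom, modifications satisfy two-out-of-three. Call $v$ \emph{good} if every $c \lto \Phi v$ with $c \in \U^\alpha$ factors as in the definition of accessibility or, equivalently, is annihilated by the image under $\Phi$ of a modification $v \lto v'$. If $v \lto v'$ is a modification and $v'$ is good, then so is $v$. Good objects are closed under coproducts, by the factorisation property of $\U^\alpha$. Let $\cat{L}$ consist of those $v$ for which the target of every modification $v \lto v'$ is good. This class contains $\V^\alpha$ and is stable under $\Sigma^{\pm 1}$ and under passing to the target of a modification. It is enough to show that $\cat{L}$ is closed under coproducts and extensions.

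Let $v = \bigoplus_s v_s$ with $v_s \in \cat{L}$, and let $v' = \cone(e \to v)$ with $e \in \V^\alpha$. Factor $e \lto v$ through a coproduct of morphisms $e_s \lto v_s$, where the $e_s$ are $\alpha$-compact and fewer than $\alpha$ of them are nonzero. The object $v'' = \bigoplus_s \cone(e_s \to v_s)$ is good. The modification $v \lto v''$ factors through $v'$, giving a modification $v' \lto v''$. Hence $v'$ is good, and $v \in \cat{L}$.

Next let $v_1 \lto v \lto v_2 \xlto{+}$ be a triangle with $v_1, v_2 \in \cat{L}$. Given $c \lto \Phi v$ with $c \in \U^\alpha$, choose a modification $v_2 \lto v_2'$ annihilating $c \lto \Phi v_2$, and form a triangle $p \lto v \lto v_2' \xlto{+}$. Then $c \lto \Phi v$ lifts to $\Phi p$. The octahedral axiom gives a modification $v_1 \lto p$, so $p$ is good, and the required factorisation follows. Thus $v$ is good. If $v' = \cone(e \to v)$ with $e \in \V^\alpha$, the same argument applied to the triangle $v_1 \lto v' \lto \cone(e \to v_2) \xlto{+}$ shows that $v'$ is good. Hence $v \in \cat{L}$.
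\end{proof}

Until the end of Section \ref{section:proof} we keep the notation and the standing hypotheses of Theorem \ref{theorem:main}. The $F_i$ preserve coproducts, so
\[
\CC = \{ X \in \T \mid F_i X \in \U_i^\alpha \text{ for all } i \in \Lambda \}
\]
is $\alpha$-localising. As $\alpha$ is uncountable, it is closed under homotopy colimits of sequences. Consider the following approximation property.
\begin{itemize}
\item[(A)] For $i \in \Lambda$, $Y \in \T$ and $c \in \U_i^\alpha$, every morphism $c \lto F_i Y$ factors through $F_i(g)$ for some $g: X \lto Y$ with $X \in \CC$.
\end{itemize}

\begin{lemma}\label{lemma:step} Assume \textup{(A)}. Let $f: Z \lto Y$ be a morphism with $Z \in \CC$, and suppose that each $F_i f$ factors through a morphism $\rho_i: F_i Z \lto v_i$ with $v_i \in \U_i^\alpha$. Then $f$ factors through a morphism $z: Z \lto Z'$ in $\CC$ such that each $F_i z$ factors through $\rho_i$.
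\end{lemma}
\begin{proof}
Form triangles $P \lto Z \lto Y \xlto{+}$ and $p_i \lto F_i Z \lto v_i \xlto{+}$. The object $p_i$ is $\alpha$-compact, and $p_i \lto F_i Z$ lifts to $F_i P$. By (A) it lifts further to $F_i X_i$, for some $X_i \lto P$ with $X_i \in \CC$. Let $z: Z \lto Z'$ be the morphism to the cone of $\bigoplus_i X_i \lto P \lto Z$. Then $Z' \in \CC$ and $f$ factors through $z$. Since $F_i z$ vanishes on $p_i$, it factors through $\rho_i$.
\end{proof}

\begin{proposition}\label{prop:recognition} Assume that \textup{(A)} holds and that $\CC$ is essentially small. Then $\T$ is $\alpha$-compactly generated, $\T^\alpha = \CC$, and the last statement of Theorem \ref{theorem:main} holds.
\end{proposition}
\begin{proof}
If $Y \in \CC^\perp$ then $F_i Y \in (\U_i^\alpha)^\perp = 0$ by (A), so $Y = 0$ by (E1). To apply Theorem \ref{theorem:background}(i) we must check the factorisation property. Let $f: Z \lto \bigoplus_{s \in S} Y_s$ be given, with $Z \in \CC$. We construct sequences
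\[
Z = Z_0 \lto Z_1 \lto \cdots, \qquad Y_s = Y_{s,0} \lto Y_{s,1} \lto \cdots
\]
and a morphism of sequences $f_n: Z_n \lto \bigoplus_s Y_{s,n}$ with $f_0 = f$, such that:
\begin{itemize}
\item $Z_n \in \CC$, and $Z_n \lto Z_{n+1}$ is sent to zero by every $F_i$;
\item $Y_{s,n} \lto Y_{s,n+1}$ has its cone in $\CC$, and is the identity for $s$ outside a set $J_n$ of cardinality $< \alpha$.
\end{itemize}
Suppose $f_n$ is given. Each $F_i f_n$ factors through a coproduct of fewer than $\alpha$ morphisms $c_{i,s} \lto F_i Y_{s,n}$ with $\alpha$-compact sources. Let $J_n$ be the set of indices $s$ occurring for some $i$. For $s \in J_n$, use (A) and a coproduct over $i$ to find $X_s \lto Y_{s,n}$ with $X_s \in \CC$ such that all the $c_{i,s}$ lift to $F_i X_s$, and let $Y_{s,n+1}$ be its cone. The composite $Z_n \lto \bigoplus_s Y_{s,n+1}$ is sent to zero by every $F_i$, so Lemma \ref{lemma:step} with $v_i = 0$ provides $Z_{n+1}$ and $f_{n+1}$.

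Put $J = \bigcup_n J_n$, so that $|J| < \alpha$, and let $Z_\infty$ and $Y_{s,\infty}$ be the homotopy colimits. By Lemma \ref{lemma:hocolim}(i) and (E1) we have $Z_\infty = 0$. The morphisms $Z_n \lto \bigoplus_s Y_{s,\infty}$ are compatible, so they factor through $Z_\infty$ and vanish. Form triangles $X'_s \lto Y_s \lto Y_{s,\infty} \xlto{+}$. Taking $n = 0$, we see that $f$ factors through $\bigoplus_s X'_s$. Now $X'_s = 0$ for $s \notin J$, and $X'_s \in \CC$ by Lemma \ref{lemma:hocolim}(ii). This proves the first two claims.

Finally, let $\cat{S}$ be the localising subcategory of those $Y$ with $F_i Y \in \V_i$ for all $i$, and let $Z_0 \lto Y$ be a morphism with $Z_0 \in \CC$ and $Y \in \cat{S}$. Using Theorem \ref{theorem:background}(iii) and Lemma \ref{lemma:step} repeatedly, we obtain a sequence $Z_0 \lto Z_1 \lto \cdots$ in $\CC$, mapping compatibly to $Y$, such that each $F_i Z_n \lto F_i Z_{n+1}$ factors through $\V_i$. The homotopy colimit $Z_\infty$ lies in $\CC$, and $F_i Z_\infty$ vanishes in $\U_i/\V_i$ by Lemma \ref{lemma:hocolim}(i). Thus $Z_0 \lto Y$ factors through $\cat{S} \cap \CC$. Setting $\cat{S}' = \langle \cat{S} \cap \CC \rangle$, we deduce that $\cat{S} \cap (\cat{S}')^\perp \subseteq \CC^\perp = 0$. Since $\cat{S}'$ is Bousfield and contained in $\cat{S}$, it equals $\cat{S}$.
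\end{proof}

\section{Proof of the Theorem}\label{section:proof}

It remains to verify the two hypotheses of Proposition \ref{prop:recognition}. We may assume that $\Lambda$ is a nonempty subset of $\N$. Choose a sequence $i(0), i(1), \ldots$ in which every element of $\Lambda$ occurs infinitely often, and write $F_{(k)} = F_{i(k)}$ and $G_{(k)} = G_{i(k)}$.

\begin{lemma}\label{lemma:small} $\CC$ is essentially small.
\end{lemma}
\begin{proof}
To $X \in \CC$ we attach a tower $(P^k)$ with a compatible family $x^k: X \lto P^k$, beginning with $P^0 = 0$. Given $x^k$, form triangles
\[
F_{(k)} X \lto F_{(k)} P^k \xlto{q} d \xlto{+}, \qquad Q \lto P^k \lto G_{(k)} d \xlto{+},
\]
where the first begins with $F_{(k)} x^k$, and $P^k \lto G_{(k)} d$ is adjoint to $q$. By adjunction $x^k$ lifts to $Q$. Put $P^{k+1} = Q \oplus G_{(k)} F_{(k)} X$, mapping to $P^k$ through the projection to $Q$, and let $x^{k+1}$ have as components this lift and the unit. Then $F_{(k)} x^{k+1}$ is a split monomorphism. Moreover $F_{(k)} P^{k+1} \lto F_{(k)} P^k$ is annihilated by $q$, so it factors through $F_{(k)} x^k$. These two facts show, respectively, that
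\begin{equation}\label{eq:small}
\colim_k \U_i(F_i P^k, v) \lto \U_i(F_i X, v)
\end{equation}
is surjective and injective for all $i$ and $v$.

Up to isomorphism $P^{k+1}$ depends only on $P^k$ and on a morphism from an $\alpha$-compact object to $F_{(k)} P^k$. By induction, $P^k$ can therefore be chosen in a set of objects independent of $X$, and then only a set of towers arises. So it suffices to show that $X \cong X'$ whenever $X$ and $X'$ have the same tower.

Form triangles $Y^k \lto X \oplus X' \lto P^k \xlto{+}$, and use TR3 to make them into a tower of triangles which is constant in the middle term. Apply $\colim_k \U_i(F_i(-), v)$. As (\ref{eq:small}) is bijective for both $X$ and $X'$, the long exact sequence shows that each of $\U_i(F_i X, v)$ and $\U_i(F_i X', v)$ maps isomorphically to $\colim_k \U_i(F_i Y^k, v)$. Hence (E2) applies and yields a family $X'' \lto Y^k$. By the Yoneda lemma the resulting morphisms $X'' \lto X$ and $X'' \lto X'$ are inverted by every $F_i$, so they are isomorphisms by (E1).
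\end{proof}

We now assume condition (b), fix $Y \in \T$, and work towards (A).

\begin{definition} A \emph{frame} is a tower $(Y^k)$ with $Y^0 = Y$, together with morphisms $q^k: F_{(k)} Y^k \lto d^k$ with $\alpha$-compact cones, and triangles
\begin{equation}\label{eq:frame}
Y^{k+1} \xlto{t} Y^k \lto G_{(k)} d^k \xlto{+}
\end{equation}
whose second arrow is adjoint to $q^k$. A \emph{refinement} $\sigma: (Y^k) \lto (\widetilde{Y}^k)$ is a morphism between the underlying towers of two frames, with $\sigma^0 = 1_Y$.
\end{definition}

Frames exist, since we may take each $q^k$ to be an identity. In any frame $q^k \circ F_{(k)} t = 0$, so $F_{(k)} Y^{k+1} \lto F_{(k)} Y^k$ factors through an $\alpha$-compact object. Consequently, for each $i$ and $k$ there is an integer $k^+ > k$, depending only on $i$ and $k$, such that in every frame
\begin{equation}\label{eq:plus}
t: F_i Y^{k^+} \lto F_i Y^k \quad \text{factors through } \U_i^\alpha.
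\end{equation}
Here and below we also write $t$ and $\sigma$ for their images under $F_i$.

\begin{lemma}\label{lemma:kill} Let $(Y^k)$ be a frame, and $h: c \lto F_i G_{(k)} d^k$ a morphism with $c \in \U_i^\alpha$, for some $i$ and $k$. There are a refinement $\sigma$ and a morphism $\delta: d^k \lto \widetilde{d}^k$ such that $(\sigma^{k+1}, \sigma^k, G_{(k)} \delta)$ is a morphism of the triangles \textup{(\ref{eq:frame})} and $F_i G_{(k)}(\delta) \circ h = 0$.
\end{lemma}
\begin{proof}
Leave $Y^0, \ldots, Y^k$ and the first $k$ triangles unchanged, with $\sigma$ the identity on them. By (b), $h$ factors through the image of a morphism $e \lto d^k$ with $e$ $\alpha$-compact. Let $\delta$ be the morphism to its cone and put $\widetilde{q}^k = \delta q^k$, which has $\alpha$-compact cone by the octahedral axiom. Define $\widetilde{Y}^{k+1}$ by (\ref{eq:frame}), and obtain $\sigma^{k+1}$ from TR3.

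Suppose that $\sigma^l: Y^l \lto \widetilde{Y}^l$ has been defined for some $l > k$. Take a triangle $e^l \lto F_{(l)} Y^l \lto d^l \xlto{+}$ on $q^l$, and let $\widetilde{q}^l$ be the morphism to the cone of the composite $e^l \lto F_{(l)} \widetilde{Y}^l$. Then $\widetilde{q}^l \circ F_{(l)} \sigma^l = \delta^l q^l$ for some $\delta^l$. Applying TR3 to the adjoint square gives $\sigma^{l+1}$.
\end{proof}

\begin{lemma}\label{lemma:refine} Let $(Y^k)$ be a frame, and fix $k \ge 0$, $i \in \Lambda$ and $c \in \U_i^\alpha$.
\begin{itemize}
\item[(i)] For any $g: c \lto F_i Y$ there is a refinement such that $g$ lifts to $F_i \widetilde{Y}^k$.
\item[(ii)] For any $g: c \lto F_i Y^k$ whose composite to $F_i Y$ is zero, there is a refinement $\sigma$ with $\sigma g = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are trivial for $k = 0$, and we pass from $k$ to $k+1$. In (i), we may assume after refining that $g$ has a lift $g': c \lto F_i Y^k$. Apply Lemma \ref{lemma:kill} to the composite $c \lto F_i G_{(k)} d^k$. Then $\sigma g'$ vanishes in $F_i G_{(k)} \widetilde{d}^k$, so it lifts to $F_i \widetilde{Y}^{k+1}$. In (ii), we may assume after refining that $g: c \lto F_i Y^{k+1}$ vanishes in $F_i Y^k$. Then $\Sigma g$ is the composite of some $h: \Sigma c \lto F_i G_{(k)} d^k$ with the connecting morphism, and we apply Lemma \ref{lemma:kill} to $h$.
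\end{proof}

The conclusions of the lemma persist under further refinement, so finitely many of them can be achieved at once.

\begin{proposition}\label{prop:approximation} Condition \textup{(b)} implies \textup{(A)}.
\end{proposition}
\begin{proof}
Let $g: c \lto F_j Y$ be given, with $c \in \U_j^\alpha$.

\emph{Step 1: a sequence of frames.} We construct frames $(Y^k_n)_k$ for $n \ge 0$, with refinements $\sigma: Y^k_n \lto Y^k_{n+1}$, starting from any frame. For $i \in \Lambda$ write $u^k_n = F_i Y^k_n$ and $p = 0^+$; the index $i$ is suppressed here and in the rest of the notation. Given the $n$th frame, use (\ref{eq:plus}) to factor $t: u^p_n \lto F_i Y$ as
\[
u^p_n \xlto{\rho_n} b_n \lto F_i Y, \qquad b_n \in \U_i^\alpha.
\]
We claim that the next frame can be chosen so that $g$ lifts to $F_j Y^n_{n+1}$, and so that for each $i \le n$ there is a morphism $\lambda_n: b_n \lto u^n_{n+1}$ with
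\begin{equation}\label{eq:star}
t \lambda_n \rho_n t = \sigma t : u^{k^+}_n \lto u^k_{n+1} \qquad \text{for } p \le k \le n.
\end{equation}
First use Lemma \ref{lemma:refine}(i) to find a refinement $\sigma$ in which $g$, and the morphisms $b_n \lto F_i Y$ for $i \le n$, lift to level $n$. Call the latter lifts $\lambda_n$. For $p \le k \le n$ the two morphisms
\[
t \lambda_n \rho_n t, \ \sigma : u^k_n \lto F_i \widetilde{Y}^k
\]
have the same composite to $F_i Y$. Factor $u^{k^+}_n \lto u^k_n$ through an $\alpha$-compact object $e$. By Lemma \ref{lemma:refine}(ii), a further refinement annihilates the restriction to $e$ of the difference of these two morphisms. Only finitely many pairs $(i,k)$ are involved. Composing $\sigma$ and the $\lambda_n$ with these further refinements proves the claim.

\emph{Step 2: the limiting tower.} Let $Y^k_\infty$ be the homotopy colimit of $(Y^k_n)_n$, where for $k = 0$ we take $Y^0_\infty = Y$ with identity structure maps. Choose $t: Y^{k+1}_\infty \lto Y^k_\infty$ to be induced by the morphisms $t: Y^{k+1}_n \lto Y^k_n$, in the sense of Appendix \ref{section:towers}. Fix $i$ and put $u^k_\infty = F_i Y^k_\infty$. We show that the tower $(u^k_\infty)$ is essentially constant with $\alpha$-compact value.

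Let $m = p^+$ and $n_0 = \max(i,m)$. For $n \ge n_0$ define
\[
\tau_n = \rho_{n+1} t \lambda_n : b_n \lto b_{n+1}, \qquad r_n = \rho_n t : u^m_n \lto b_n.
\]
The case $k = p$ of (\ref{eq:star}) gives $\tau_n r_n = r_{n+1} \sigma$, so $r$ is a morphism from the sequence $(u^m_n, \sigma)$ to the sequence $(b_n, \tau_n)$. Extend it to all $n \ge 0$ by redefining $b_n = b_{n_0}$ and setting $\tau_n = 1$ and $r_n = r_{n+1} \sigma$ for $n < n_0$. For $k \ge m$ and $n \ge \max(n_0, k^+)$, put $\lambda^k_n = t \lambda_n: b_n \lto u^k_{n+1}$. Then
\begin{align}
\lambda^k_{n+1} \tau_n &= \sigma \lambda^k_n && : b_n \lto u^k_{n+2}, \label{eq:one}\\
r_{n+1} t \lambda^k_n &= \tau_n && : b_n \lto b_{n+1}, \label{eq:two}\\
\lambda^k_n r_n t &= \sigma t && : u^{k^+}_n \lto u^k_{n+1}. \label{eq:three}
\end{align}
Indeed, (\ref{eq:one}) is (\ref{eq:star}) for $n+1$, precomposed with $t \lambda_n: b_n \lto u^{k^+}_{n+1}$. Equation (\ref{eq:two}) is the definition of $\tau_n$, and (\ref{eq:three}) is (\ref{eq:star}).

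Let $v \in \U_i$ and $\epsilon \in \{0,1\}$, and consider the groups
\[
A^k = {\lim_n}^\epsilon\, \U_i(u^k_n, v), \qquad B = {\lim_n}^\epsilon\, \U_i(b_n, v).
\]
The functors $\lim^0 = \lim$ and $\lim^1$ are unchanged by discarding finitely many terms, and the transition maps of a system induce on them the canonical isomorphism with the shifted system. Hence $rt$ induces compatible maps $B \lto A^k$ for $k \ge m$, and by (\ref{eq:one}) the $\lambda^k_n$ induce a map $A^k \lto B$. By (\ref{eq:two}) the composite $B \lto A^k \lto B$ is the identity. By (\ref{eq:three}) the composite $A^k \lto B \lto A^{k^+}$ is the transition map. Therefore $B \lto \colim_k A^k$ is bijective.

Let $b_\infty \in \U_i^\alpha$ be the homotopy colimit of $(b_n)$, and let $r_\infty: u^m_\infty \lto b_\infty$ be induced by $r$. Since $F_i$ preserves homotopy colimits and induced morphisms, Lemma \ref{lemma:hocolim}(iii) gives a morphism from the Milnor sequence for $\U_i(b_\infty, v)$ to the colimit over $k \ge m$ of the Milnor sequences for $\U_i(u^k_\infty, v)$. We have just seen that it is bijective on the outer terms. Thus $r_\infty$ induces an isomorphism
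\[
\U_i(b_\infty, -) \cong \colim_k \U_i(u^k_\infty, -),
\]
as required.

\emph{Step 3: conclusion.} By (E2) there is a compatible family $X \lto Y^k_\infty$ exhibiting each $F_i X$ as the value of $(F_i Y^k_\infty)$, and $X \in \CC$ by Step 2. By Lemma \ref{lemma:constant}, the morphism $F_j Y^k_\infty \lto F_j Y$ factors through $F_j X \lto F_j Y$ for large $k$. But $g$ lifts to $F_j Y^k_{k+1}$, and hence to $F_j Y^k_\infty$. So $g$ factors through $F_j X \lto F_j Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If (b) holds then Lemma \ref{lemma:small} and Propositions \ref{prop:approximation} and \ref{prop:recognition} give (a) and the remaining statements. Conversely, assume (a) and let $c \lto F_i G_j v$ be given, with $c \in \U_i^\alpha$. By Lemma \ref{lemma:accessible} it factors through $F_i(f)$ for some $f: Z \lto G_j v$ with $Z \in \T^\alpha$. In turn $f$ factors through $G_j(g)$, where $g: F_j Z \lto v$ is adjoint to $f$. As $F_j Z$ is $\alpha$-compact, this proves (b).
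\end{proof}

\begin{corollary}\label{corollary:well} Let $\T$ be a triangulated category with coproducts and $\{ F_i: \T \lto \U_i \}$ a countable effective family with right adjoints $G_i$, where each $\U_i$ is well-generated. Then $\T$ is well-generated if and only if, for some uncountable regular $\beta$, all the $\U_i$ are $\beta$-compactly generated and all the $F_i G_j$ are $\beta$-accessible.
\end{corollary}
\begin{proof}
Sufficiency is immediate from the theorem. For necessity, choose $\alpha$ such that $\T$ and all the $\U_i$ are $\alpha$-compactly generated, and then a regular $\beta > \alpha$ with $F_i(\T^\alpha) \subseteq \U_i^\beta$ for all $i$. By Theorem \ref{theorem:background}(iv), condition (a) holds for $\beta$.
\end{proof}

\section{Cocoverings}\label{section:cocoverings}

We begin with a criterion for effectivity. It is a triangulated version of Mathew's theorem that descendable algebras satisfy descent \cite[Proposition 3.22]{Mathew}.

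\begin{proposition}\label{prop:finite} Let $\T$ be a triangulated category with coproducts, and $\{ F_i: \T \lto \U_i \}$ a finite family of exact functors with right adjoints $G_i$. If the objects $G_i u$ generate $\T$ as a thick subcategory, then the family is effective.
\end{proposition}
\begin{proof}
If all $F_i X$ vanish then $\T(X,-)$ vanishes on the $G_i u$, and hence on $X$. This is (E1). For (E2), let $(Y^k)$ be a tower and let $a^k_i: c_i \lto F_i Y^k$ exhibit $c_i$ as the value of $(F_i Y^k)$. We show that the homological functor $H = \colim_k \T(Y^k,-)$ is representable. This suffices, because additive functors preserve values (Lemma \ref{lemma:constant}). Note that the class of objects $G_i u$ is stable under $\Sigma^{\pm 1}$, so a natural transformation of homological functors which is invertible on it is invertible.

Apply this remark to the natural map
\[
\colim_k \big( \T(Y^k, W)^{\N} \big) \lto H(W)^{\N}.
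\]
For $W = G_i u$ both sides are $\U_i(c_i,u)^{\N}$, by Lemma \ref{lemma:constant}, so the map is always bijective. Take $W = \bigoplus_l Y^l$ and the sequence in $H(W)$ given by the inclusions of the summands. We obtain a single $k$, and for every $l$ a morphism $s_l: Y^k \lto Y^l$ with the same class in $H(Y^l)$ as the identity. It follows that $F_i(s_l) a^k_i = a^l_i$.

Since the family is finite, Lemma \ref{lemma:constant} provides $l \ge k$ such that, for all $i$, the transition $F_i Y^l \lto F_i Y^k$ has the form $a^k_i r_i$ with $r_i a^l_i = 1$. Let $e = t s_l: Y^k \lto Y^k$. Then $F_i e = a^k_i \pi_i$, where $\pi_i = r_i F_i(s_l)$ satisfies $\pi_i a^k_i = 1$. So $F_i e$ is a projection onto the summand $c_i$. Let $X$ be the homotopy colimit of $Y^k \xlto{e} Y^k \xlto{e} \cdots$ and $\iota: Y^k \lto X$ the first structure map. Then $F_i(\iota) a^k_i: c_i \lto F_i X$ is invertible. Hence the transformation $\T(X,-) \lto H$ defined by $\iota$ is invertible on each $G_i u$, and therefore everywhere.
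\end{proof}

For a Bousfield subcategory $\I$ we write $\Gamma_{\I} X \lto X \lto L_{\I} X \xlto{+}$ for the functorial triangle with $\Gamma_{\I} X \in \I$ and $L_{\I} X \in \I^\perp$, abbreviated to $\Gamma_i$ and $L_i$ when $\I = \I_i$. We identify $\T/\I$ with $\I^\perp$. The quotient functor becomes $L_{\I}$, and its right adjoint becomes the inclusion.

\begin{corollary}\label{corollary:ordered} Let $\I_1, \ldots, \I_n$ be Bousfield subcategories of $\T$ with $\Gamma_n \cdots \Gamma_1 = 0$. Then the quotient functors are effective. Suppose that the quotients are $\alpha$-compactly generated, where $\alpha > \aleph_0$. Then condition \textup{(1)} of Theorem \ref{theorem:cocovering} holds if and only if all the functors $L_i: \I_j^\perp \lto \I_i^\perp$ are $\alpha$-accessible.
\end{corollary}
\begin{proof}
The cones of the morphisms $0 = \Gamma_n \cdots \Gamma_1 X \lto \cdots \lto \Gamma_1 X \lto X$ lie in $\I_n^\perp, \ldots, \I_1^\perp$. Apply Proposition \ref{prop:finite} and Theorem \ref{theorem:main}.
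\end{proof}

For $n = 2$ the hypothesis reads $\I_1 \subseteq \I_2^\perp$, whereas a cocovering also satisfies $\I_2 \subseteq \I_1^\perp$. For instance, in $\D(\mathbb{Z})$ the corollary applies to completion at a prime $p$ together with inversion of $p$. The kernels of these two functors do not intersect properly, because of the nonzero morphism $\mathbb{Z}[1/p] \lto \mathbb{Z}[1/p]/\mathbb{Z}$.

The following consequence of proper intersection is due to Rouquier \cite[\S 5.2]{Rouquier}.

\begin{lemma}\label{lemma:proper} If the Bousfield subcategories $\I$ and $\cat{J}$ intersect properly, then $\Gamma_{\I}$ and $L_{\I}$ preserve both $\cat{J}$ and $\cat{J}^\perp$.
\end{lemma}
\begin{proof}
It is enough to treat $\Gamma_{\I}$. For $X \in \cat{J}$ the morphism $\Gamma_{\I} X \lto X$ factors through some $Z \in \I \cap \cat{J}$. The universal property makes $\Gamma_{\I} X$ a retract of $Z$, so it lies in $\cat{J}$. For $Y \in \cat{J}^\perp$, a morphism from $\cat{J}$ to $\Gamma_{\I} Y$ factors through some $Z \in \I \cap \cat{J}$, and $\T(Z, \Gamma_{\I} Y) = \T(Z,Y) = 0$.
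\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cocovering}]
For a cocovering, Lemma \ref{lemma:proper} shows that $\Gamma_n \cdots \Gamma_1$ takes values in $\bigcap_i \I_i = 0$. So the quotient functors are effective in this case too, and Theorem \ref{theorem:main} applies with $\U_i = \I_i^\perp$ and $F_i = L_i$.

We make one preliminary remark. If $\cat{K} \subseteq \T$ is a localising subcategory stable under $L_i$, its essential image in $\U_i$ is $\cat{K} \cap \I_i^\perp$, which is localising in $\U_i$. If $\cat{K} = \langle S \rangle$ then this image is generated by $L_i S$. So when (1) holds and $\cat{K}$ is $\alpha$-compactly generated in $\T$, its image is $\alpha$-compactly generated in $\U_i$.

$(1) \Rightarrow (3)$. In Theorem \ref{theorem:main} take $\V_j = 0$ for $j \in J$ and $\V_j = \U_j$ otherwise. We find that $\bigcap_{j \in J} \I_j$ is $\alpha$-compactly generated in $\T$, and the remark applies by Lemma \ref{lemma:proper}. The implication $(3) \Rightarrow (2)$ is trivial.

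$(2) \Rightarrow (1)$. We check that $L_i: \U_j \lto \U_i$ is $\alpha$-accessible, which is clear for $i = j$. Let $i \neq j$ and $\cat{W} = \I_i^\perp \cap \I_j^\perp$. For $X \in \U_i$, Lemma \ref{lemma:proper} gives $\Gamma_j X \in \I_j \cap \U_i$ and $L_j X \in \cat{W}$. Hence $L_j: \U_i \lto \cat{W}$ is left adjoint to the inclusion, and identifies $\cat{W}$ with the quotient of $\U_i$ by the image of $\I_j$. By (2) and Theorem \ref{theorem:background}(iii), $\cat{W}$ is $\alpha$-compactly generated and this functor preserves $\alpha$-compactness. In the same way $L_i: \U_j \lto \cat{W}$ is a left adjoint, so it is $\alpha$-accessible by Lemma \ref{lemma:accessible}. Now a morphism $c \lto L_i v$ with $c \in \U_i^\alpha$ and $v \in \U_j$ factors through $L_j c \in \cat{W}^\alpha$, and therefore through $L_i(g)$ for some $g: e \lto v$ with $e \in \U_j^\alpha$.

In the statement about $\cat{S}$, necessity follows from the remark. Sufficiency follows from Theorem \ref{theorem:main} once we know that $X \in \cat{S}$ whenever $L_i X \in \cat{S}$ for all $i$. For such an $X$ put $Y = L_{\cat{S}} X$. By Lemma \ref{lemma:proper} we have $L_i \Gamma_{\cat{S}} X \in \cat{S}$, whence $L_i Y \in \cat{S}$, and also $L_i Y \in \cat{S}^\perp$. So $L_i Y = 0$ for all $i$, and $Y = 0$.
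\end{proof}

\section{Derived Categories of Schemes}\label{section:schemes}

Infinite effective families occur in geometry. For a scheme $X$ let $\Dqc(X) \subseteq \D(\cat{O}_X)$ be the subcategory of complexes with quasi-coherent cohomology. The next statement extends the locality result of \cite[\S 5]{Murfet} beyond the quasi-compact case. It can also be obtained from the limit theorem of \cite{Stefanich, Mann}, and we include it to show how our hypotheses are checked.

\begin{proposition} Let $X$ be a quasi-separated scheme with a countable affine open cover $\{ U_i \}$, and $\alpha$ an uncountable regular cardinal. Then $\Dqc(X)$ is $\alpha$-compactly generated, and a complex is $\alpha$-compact if and only if its restriction to each $U_i$ is $\alpha$-compact.
\end{proposition}
\begin{proof}
The categories $\Dqc(U_i)$ are derived categories of rings \cite{BN}, hence compactly generated. The inclusion $U_i \lto X$ is quasi-compact and separated. Its derived direct image therefore preserves quasi-coherent cohomology and commutes with coproducts of such complexes \cite[3.9.2, 3.9.3.3]{Lipman}. This gives the right adjoints, and (b) follows from Lemma \ref{lemma:accessible}.

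Condition (E1) is clear. Given a tower as in (E2), take its homotopy limit in $\D(\cat{O}_X)$. Restriction to $U_i$ has a left adjoint, so it preserves this homotopy limit. By Lemma \ref{lemma:constant} the restriction is the value of the restricted tower. In particular the homotopy limit lies in $\Dqc(X)$, and its projections are the family required in (E2).
\end{proof}

\begin{remark}\label{remark:enhanced} The following observation is included for comparison, and is not used elsewhere. The projections from a limit of stable $\infty$-categories along exact functors induce an effective family on homotopy categories, and so does the forgetful functor from the coalgebras over an exact comonad. Indeed, towers lift from the homotopy category. If a tower in a stable $\infty$-category is essentially constant in the homotopy category, the morphism $r$ of Lemma \ref{lemma:constant} is an equivalence of pro-objects. The tower then has a limit which is preserved by all functors, and such limits are created by the projections, respectively the forgetful functor.
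\end{remark}

\appendix

\section{Counterexamples}\label{section:counterexamples}

That Theorem \ref{theorem:main} fails for $\alpha = \aleph_0$ follows from the example in \cite{Keller}. Let $R$ be a valuation domain whose maximal ideal satisfies $0 \neq \mathfrak{m} = \mathfrak{m}^2$, and let $\T \subseteq \D(R)$ be the kernel of $- \otimes^{\mathbb{L}} R/\mathfrak{m}$. The inclusion $F$ has the essentially surjective right adjoint $G = \mathfrak{m} \otimes -$, so it is effective by Proposition \ref{prop:finite}. As $FG$ preserves coproducts, (b) holds. But $\T$ is nonzero and contains no nonzero perfect complex, by Nakayama's lemma, so (a) fails.

The other examples all come from one construction, a gluing along a functor which is not accessible. Let $K$ be a field and $\kappa \in \{ \aleph_0, \aleph_1 \}$. Let $\cat{B}$ be the category of families $b = (b_m)_{m \in \kappa}$ of $K$-vector spaces. Write $\prod'$ for the product over $\kappa$ modulo the elements whose support has cardinality $< \kappa$, and define an exact functor
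\[
\phi(b) = {\prod_m}' \, b_m^{**},
\]
where $(-)^*$ is the $K$-linear dual.

\begin{lemma}\label{lemma:inaccessible} The functor $\phi: \D(\cat{B}) \lto \D(K)$ is not $\beta$-accessible for any regular cardinal $\beta$.
\end{lemma}
\begin{proof}
Both categories are compactly generated. By Theorem \ref{theorem:background}(iv), a $\beta$-compact object $e$ of $\D(\cat{B})$ satisfies $\dim H^0(e_m) < \beta$ for all $m$. Let $v$ be the vector space with basis $\beta$, so that $v^* = K^\beta$. Choose $\xi \in v^{**}$ vanishing on the functions with support of cardinality $< \beta$, and taking the value $1$ on the constant function $1$. A subspace $w \subseteq v$ of dimension $< \beta$ lies in the span of some $J \subseteq \beta$ with $|J| < \beta$. The characteristic function of $\beta \setminus J$ vanishes on $w$, while $\xi$ takes the value $1$ on it. Hence $\xi \notin w^{**}$.

Let $b$ be the constant family $v$. The constant family $\xi$ defines a morphism $K \lto \phi(b)$. If it factored through $\phi(e) \lto \phi(b)$ for some $e \lto b$ with $e$ $\beta$-compact, then $\xi$ would lie in the image of $H^0(e_m)^{**}$ for some $m$, which is impossible.
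\end{proof}

Let $\cat{A}$ be the abelian category of triples $(a, b, \theta)$, where $a$ is a vector space, $b \in \cat{B}$ and $\theta: a \lto \phi(b)$ is linear. Kernels, cokernels and coproducts are computed on $a$ and $b$ separately. The exact functors $F_\infty(a,b,\theta) = a$ and $F(a,b,\theta) = b$ have the exact right adjoints $G_\infty a = (a,0,0)$ and $Gb = (\phi(b), b, 1)$, with invertible counits. There is a natural exact sequence
\begin{equation}\label{eq:resolution}
0 \lto X \lto G_\infty F_\infty X \oplus GFX \lto G_\infty \phi F X \lto 0.
\end{equation}
All complexes of vector spaces, and all complexes in $\cat{B}$, are $\mathbf{K}$-injective, and right adjoints of exact functors preserve this property. So (\ref{eq:resolution}) provides $\mathbf{K}$-injective resolutions. Hence $\T = \D(\cat{A})$ has small Hom sets and has coproducts, computed termwise. The adjunctions pass to derived categories.

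\begin{proposition} The pair of localisations $\{ F_\infty, F \}$ is effective, but $\T$ is not well-generated.
\end{proposition}
\begin{proof}
Effectivity follows from (\ref{eq:resolution}) and Proposition \ref{prop:finite}. Since $F_\infty G = \phi$, the second claim follows from Corollary \ref{corollary:well} and Lemma \ref{lemma:inaccessible}.
\end{proof}

Now let $\Lambda = \kappa \sqcup \{ \infty \}$, and for $m \in \kappa$ put $F_m(a,b,\theta) = b_m$. Since $\phi$ vanishes on families concentrated at one index, $F_m$ has a right adjoint $G_m$, which places a vector space at the index $m$ and zero elsewhere. For $i, j \in \Lambda$ the functor $F_i G_j$ is the identity of $\D(K)$ if $i = j$, and zero otherwise. So the family $\{ F_i \}_{i \in \Lambda}$ satisfies (E1), and satisfies (b) for every $\alpha$.

The kernels $\I_i$ of the $F_i$ are Bousfield subcategories with $\T/\I_i \cong \D(K)$. They intersect properly in pairs: for $i \neq j$ the functor $L_i = G_i F_i$ takes values in $\I_j$, so any morphism from $\I_i$ to an object $Y \in \I_j$ factors through $\Gamma_i Y \in \I_i \cap \I_j$. Condition (3) of Theorem \ref{theorem:cocovering} holds, as each image in question is the whole of $\T/\I_i$.

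Taking $\kappa = \aleph_0$, we see that (E2) cannot be omitted from Theorem \ref{theorem:main} or Theorem \ref{theorem:cocovering}. In particular, the theorems of Rouquier and Murfet become false if ``finite'' is simply replaced by ``countable''. The next proposition shows that countability cannot be omitted either.

\begin{proposition} If $\kappa = \aleph_1$ then the family $\{ F_i \}_{i \in \Lambda}$ is effective.
\end{proposition}
\begin{proof}
We use the following fact. If a tower of surjective maps between complexes of vector spaces is essentially constant in $\D(K)$, then its inverse limit is its value. Indeed, the inverse limit is a homotopy limit, and Lemma \ref{lemma:constant} applies.

Represent a tower as in (E2) by chain maps between $\mathbf{K}$-injective complexes $Y^k = (a^k, b^k, \theta^k)$. Adding contractible summands inductively, we may assume that the chain maps are termwise epimorphisms. Put $b = \lim_k b^k$. The double dual preserves surjections, and preserves values by Lemma \ref{lemma:constant}. So for each $m$ the map
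\[
b_m^{**} \lto \lim_k \, (b^k_m)^{**}
\]
is a quasi-isomorphism. It is also surjective. Indeed, in each degree it has the form $(\prod_k w_k)^{**} \lto \prod_k w_k^{**}$, which is dual to the injection $\bigoplus_k w_k^* \lto (\prod_k w_k)^*$. Since $\kappa = \aleph_1$, the exact functor $\prod'$ commutes with countable products, and hence with limits of towers. Thus $\phi(b) \lto \lim_k \phi(b^k)$ is a surjective quasi-isomorphism.

Let $a$ be the fibre product of $\phi(b)$ and $\lim_k a^k$ over $\lim_k \phi(b^k)$, and $\theta: a \lto \phi(b)$ the projection. Then $a \lto \lim_k a^k$ is a quasi-isomorphism, and the evident morphisms $(a,b,\theta) \lto Y^k$ form the family required in (E2).
\end{proof}

\section{Towers and Sequences}\label{section:towers}

The facts in this appendix are standard.

\begin{lemma}\label{lemma:constant} A compatible family $a^k: c \lto u^k$ in an additive category $\U$ exhibits $c$ as the value of the tower if and only if there is a morphism $r: u^m \lto c$ with $r a^m = 1$ such that, for each $k$ and all sufficiently large $l$,
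\[
t = a^k r t : u^l \lto u^k.
\]
In particular, values are preserved by additive functors. The value is a limit of the tower. If $\U$ is triangulated with countable products, then the projections from a homotopy limit of an essentially constant tower exhibit it as the value.
\end{lemma}
\begin{proof}
The transformation $\colim_k \U(u^k,-) \lto \U(c,-)$ is surjective precisely when $1_c$ is in its image, that is, when some $a^m$ has a retraction $r$. In that case $1_{u^k}$ and $a^k r$ have the same image, so injectivity implies the displayed equation. Conversely, that equation shows that $g a^k = 0$ implies $g t = 0$ for large $l$, which is injectivity.

An essentially constant tower of abelian groups is thus, for $k \ge m$, the direct sum of a constant tower and a tower in which all sufficiently long transition maps into any given term vanish. So its limit is its value, and its $\lim^1$ is zero. Apply this to the towers $\U(w, u^k)$. We find that $c$ is a limit of $(u^k)$ and, by the Milnor sequence, that a homotopy limit is one too.
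\end{proof}

Let $\U$ be triangulated with coproducts. The homotopy colimit \cite{BN} of a sequence $u_0 \xlto{\sigma} u_1 \xlto{\sigma} \cdots$ is defined by a triangle
\begin{equation}\label{eq:milnor}
\bigoplus_n u_n \xlto{1 - \sigma} \bigoplus_n u_n \lto u_\infty \xlto{+}.
\end{equation}
Any compatible family of morphisms out of the $u_n$ factors through $u_\infty$. Given a morphism of sequences $f_n: u_n \lto u'_n$, we say that $f_\infty: u_\infty \lto u'_\infty$ is \emph{induced} by it if $(\bigoplus f_n, \bigoplus f_n, f_\infty)$ is a morphism of the triangles (\ref{eq:milnor}). Induced morphisms exist by TR3. They need not be unique.

\begin{lemma}\label{lemma:hocolim} With this notation:
\begin{itemize}
\item[(i)] If all the morphisms $\sigma$ vanish, then $u_\infty = 0$.
\item[(ii)] An $\aleph_1$-localising subcategory containing the cones of the morphisms $u_n \lto u_{n+1}$ contains the cone of $u_0 \lto u_\infty$.
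\item[(iii)] There is an exact sequence
\[
0 \lto {\lim_n}^1\, \U(u_n, \Sigma^{-1} v) \lto \U(u_\infty, v) \lto \lim_n \U(u_n, v) \lto 0,
\]
natural in $v$ and with respect to induced morphisms.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear, and (iii) is the long exact sequence of (\ref{eq:milnor}). For (ii), the subcategory contains $w_n = \cone(u_0 \to u_n)$ by the octahedral axiom. The morphism from the constant sequence $u_0$ to $(u_n)$ gives a commutative square whose horizontal arrows are the maps $1 - \sigma$. Apply the $3 \times 3$ lemma \cite[Proposition 1.1.11]{BBD}. We obtain a morphism $u_0 \lto u_\infty$ compatible with the maps from the coproducts, which is therefore the structure map, and whose cone is the cone of an endomorphism of $\bigoplus_n w_n$.
\end{proof}

\end{document}
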